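\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seg}{\left[-\tfrac12,\tfrac12\right]}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Hom}{\operatorname{Hom}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
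\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The multiplicity of toric Fano varieties]{Sharp bounds on the multiplicity of toric Fano varieties with $1/q$-log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $d\ge2$ and $q\ge1$ we determine the largest multiplicity of a $d$-dimensional toric Fano variety with $1/q$-log canonical singularities. The Picard rank is arbitrary and $\Q$-factoriality is not assumed. Apart from two small cases we show that the maximum is attained by exactly one variety. This extends a theorem of Averkov, Kasprzyk, Lehmann and Nill on fake weighted projective spaces with canonical singularities. For real $\eps\to0$ we show that the largest multiplicity in the $\eps$-log canonical case is asymptotic to $3\eps^{-2^{d-1}}$.
\end{abstract}
\maketitle

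\section{Introduction}\label{sec:intro}
The \emph{multiplicity} $\mult X$ of a toric Fano variety $X$ is the order of the torsion subgroup of its divisor class group. Averkov, Kasprzyk, Lehmann and Nill~\cite[Theorem~1.1]{AKLN} found its maximum in each dimension under two hypotheses: that $X$ is a fake weighted projective space (that is, $\Q$-factorial of Picard rank one), and that $X$ has canonical singularities. We remove the first hypothesis, and weaken the second to $1/q$-log canonical ($1/q$-lc) for any positive integer $q$. Canonical singularities are the case $q=1$. Set
\[
u_1:=q,\qquad u_{i+1}:=u_i(u_i+1),\qquad s_i:=u_i+1 .
\]
For $q=1$ the $s_i$ are the Sylvester numbers $2,3,7,43,\ldots$.

\begin{theorem}\label{main}
Let $q$ be a positive integer and let $X$ be a $1/q$-lc toric Fano variety of dimension $d\ge2$. Write $u:=u_{d-1}$.
\begin{enumerate}
\item\label{main:can}
If $q=1$ then $\mult X\le16$ for $d=3$, $\mult X\le128$ for $d=4$, and
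\[
\mult X\le 3u^2
\]
for all other $d$. Equality holds if and only if $X$ is the extremal fake weighted projective space of~\cite[Theorem~1.1]{AKLN}.
\item\label{main:exc}
If $q=2$ then $\mult X\le 8$ for $d=2$, and $\mult X\le96$ for $d=3$. Both values are attained.
\item\label{main:gen}
In all remaining cases
\[
\mult X\le m_0:=3u^2-3u+1,
\]
with equality if and only if
\[
X\cong\P\left(\frac{3u}{s_1},\ldots,\frac{3u}{s_{d-2}},1,1,1\right)\Big/(\Z/m_0\Z),
\]
where the group acts with weights $(0,\ldots,0,\,3u-2,\,1,\,1-3u)$.
\end{enumerate}
\end{theorem}

The recursion for $u_i$ makes sense for every real $q\ge1$, and there is a bound in this generality. Put $B_2:=3u_1^2$ and $B_d:=\max\{3u_{d-1}^2,\,16u_{d-2}^3\}$ for $d\ge3$.

\begin{theorem}\label{real}
Let $q\ge1$ be a real number and $\eps:=1/q$. Let $P$ be a lattice polytope of full dimension $d\ge2$ such that the origin is the only interior lattice point of $\eps P$. Then the vertices of $P$ generate a sublattice of index at most $B_d$. In particular, $\mult X\le B_d$ for every $d$-dimensional $\eps$-lc toric Fano variety $X$.
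\end{theorem}

Since $u_{d-1}$ is a monic polynomial of degree $2^{d-2}$ in $q$, Theorem~\ref{real} and Theorem~\ref{main} for $\lfloor q\rfloor$ show that, for fixed $d$, the largest multiplicity in the $\eps$-lc case is $(3+O(\eps))\,\eps^{-2^{d-1}}$. We do not determine its exact value when $1/\eps$ is not an integer, and we do not classify the maximisers in Theorem~\ref{main}\eqref{main:exc}.

Theorem~\ref{real} and Theorem~\ref{main}\eqref{main:can} are proved in~\S\ref{sec:real}, and the rest of Theorem~\ref{main} in~\S\ref{sec:integer}.

\section{Background}\label{sec:background}
\subsection{Toric geometry}
We work over $\mathbb{C}$ and refer to~\cite{CLS} for toric varieties. Let $N$ be a lattice of rank $d$. We write $\langle V\rangle$ for the group generated by a set $V\subset N_\R$, and $\lin V$ for its linear span. If $P\subset N_\R$ is a lattice polytope with vertex set $V$ and $0\in\inte P$, we put $\mult P:=[N:\langle V\rangle]$. We call $P$ \emph{Fano} if its vertices are primitive. For $0<\eps\le1$ we call $P$ \emph{$\eps$-lc} if $\inte(\eps P)\cap N=\{0\}$, whether or not it is Fano.

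Taking cones over faces identifies Fano polytopes, up to $\mathrm{GL}(N)$, with toric Fano varieties. The two notions of multiplicity agree, and the variety is $\eps$-lc exactly when the polytope is. Fano simplices correspond to fake weighted projective spaces $\P(\lambda_1,\ldots,\lambda_{d+1})/G$. Here $G=N/\langle V\rangle$, and the \emph{weights} $\lambda_i$ are the coprime positive integers in the linear relation among the vertices.

\subsection{Earlier bounds}
Rossi~\cite{Ros} studied the multiplicity in arbitrary rank. For canonical $X$ of dimension $d\ge4$ and Gorenstein index $g$, he obtained a bound of the form $2(s_d-1)^2g^d/(d+r')$, where $r'$ depends on the numbers of vertices and facets of $P$. Theorem~\ref{main}\eqref{main:can} gives the optimal bound depending on $d$ alone, which is $3(s_{d-1}-1)^2<3s_d$ for $d\ge5$.

B\"auerle~\cite[Theorem~1.2]{Bau} bounded the multiplicity of fake weighted projective spaces of Gorenstein index $q$ by $3u_{d-1}^2/q$, with three exceptions. These varieties are $1/q$-lc, but form a smaller class, and their bound fails for $1/q$-lc varieties in general. The numbers $u_i$ also govern Ambro's sharp bound on $\alpha$-invariants~\cite{Amb} and Zou's sharp bound on the degree~\cite{Zou} of $1/q$-lc toric Fano varieties.

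Several of our tools have precedents. The zonotopes of~\S\ref{subsec:zon} generalise the parallelepiped of Pikhurko~\cite[Lemma~5]{Pik}. Inequality~\eqref{eq:ps} is Averkov's product-sum inequality~\cite{Ave}, extended to integers $q$ in~\cite[Theorem~3.1]{Zou}, with a lattice index retained. The optimisation in~\S\ref{subsec:circuits} is of the kind carried out in~\cite{AKN,AKLN,Bau,Zou}; we use the majorisation argument of Soundararajan~\cite{Sou}. The reduction to minimal polytopes built from simplices comes from~\cite{Kas}, and was combined with integration over slices in~\cite{BKN} to bound the degree.

\subsection{Geometry of numbers}
We write $\vol_\Lambda$ for the volume on $\lin\Lambda$ for which the lattice $\Lambda$ has covolume one. Besides Minkowski's convex body theorem we need the following classical facts; see~\cite{Cas} for the first two.
\begin{enumerate}[label=(\alph*), ref=\alph*]
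\item\label{fact:2}
A Euclidean lattice of rank two and covolume $D$ has a basis $z_1,z_2$, with $z_1$ a shortest non-zero vector, such that $|z_1||z_2|\le2D/\sqrt3$. If $|z_1|^2=2D/\sqrt3$, then the lattice is generated by $z_1$ and its rotation through $2\pi/3$.
\item\label{fact:3}
A Euclidean lattice of rank three and covolume $D$ has a non-zero vector $z$ with $|z|^6\le2D^2$.
\item\label{fact:RS}
(Rogers--Shephard~\cite{RS}.) If $K=-K$ is a convex body in $\R^d$ and $L$ is a linear subspace of codimension $r$, then $\binom dr\vol K\ge\vol(K\cap L)\vol(K/L)$, where $K/L$ is the image of $K$ in $\R^d/L$.
\end{enumerate}

\subsection{Two examples}\label{subsec:examples}
For $(d,q)=(2,2)$ and $(3,2)$ we have $m_0=7$ and $m_0=91$ respectively. The following Fano polytopes exceed these values and attain the bounds of Theorem~\ref{main}\eqref{main:exc}.

\begin{example}
Let $P=\conv\{\pm e_1,\pm e_2\}$ and $N=\Z^2+\Z\cdot\frac18(1,3)$. The non-zero classes of $N/\Z^2$ are represented by $\pm\frac18(1,3)$, $\pm\frac18(2,-2)$, $\pm\frac18(3,1)$ and $\frac18(4,4)$. Hence $P$ is $\frac12$-lc of multiplicity $8$.
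\end{example}

\begin{example}
Let $N=\Z^3$ and $P=\conv\{(1,0,2),(7,-4,-2),(-5,8,-2),(-5,-4,-2)\}$. The weights are $(3,1,1,1)$ and the multiplicity is $96$. An interior lattice point of $\frac12P$ has last coordinate zero. The corresponding slice is $\conv\{(2,-1),(-1,2),(-1,-1)\}$, so $P$ is $\frac12$-lc.
\end{example}

\section{Proof of Theorem~\ref{real} and of the canonical case}\label{sec:real}
In this section $q=1/\eps\ge1$ is real and $P$ is an $\eps$-lc lattice polytope. We shall often use
\[
\frac1{s_1}+\cdots+\frac1{s_j}=\eps-\frac1{u_{j+1}},\qquad q\,s_1\cdots s_j=u_{j+1}.
\]

\subsection{Zonotopes}\label{subsec:zon}
Call a set $V$ of vertices of $P$ \emph{balanced} if $0\in\relint\conv V$. Its \emph{dimension} is that of $\lin V$. Note that $\conv V$ is then $\eps$-lc with respect to $N\cap\lin V$. A \emph{relation} on $V$ is a vector $y\in\R_{\ge0}^V$ with $\sum y_vv=0$ and $\sum y_v=\eps$. For $p\in\conv V$ put
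\[
Z(y,p):=\sum_{v\in V}y_v\seg(v-p),\qquad K(V,p):=\bigcup_yZ(y,p),
\]
where $y$ runs over all relations. Since $Z((1-\tau)y+\tau y',p)=(1-\tau)Z(y,p)+\tau Z(y',p)$ for $0\le\tau\le1$, the set $K(V,p)$ is an origin-symmetric convex body in $\lin V$.

\begin{lemma}\label{lem:zon}
Let $K\subseteq K(V,p)$ be compact, convex and origin-symmetric, and suppose that $L=\lin K$ is rational. Then $\relint(2K)\cap N=\{0\}$ and $\vol_{N\cap L}K\le1$.
\end{lemma}

\begin{proof}
A point of $2K$ has the form $z=\sum x_v(v-p)$ with $|x_v|\le y_v$ for some relation $y$. After changing the sign of $z$ we may assume that $\xi:=-\sum x_v\ge0$. Then $z=\sum(y_v+x_v)v+\xi p$ has non-negative coefficients with sum $\eps$. Thus $2K\subseteq\eps P\cup-\eps P$. If $z\in\relint(2K)$ then $(1+\eta)z\in2K$ for some $\eta>0$, so $z$ or $-z$ is interior to $\eps P$. This proves the first claim, and Minkowski's theorem gives the second.
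\end{proof}

Define
\[
\Phi(V):=\inf_{p\in\conv V}\frac1{\vol_{\langle V\rangle}K(V,p)}.
\]
By Lemma~\ref{lem:zon}, $[N\cap\lin V:\langle V\rangle]\le\Phi(V)$. If $V'\subseteq V$ is balanced of the same dimension, then $\Phi(V)\le\Phi(V')$. We call $V$ \emph{minimal} if it has no such proper subset.

\subsection{Simplices}\label{subsec:circuits}
A \emph{circuit} is a balanced set which is the vertex set of a simplex. Every relation is a convex combination of relations supported on circuits. Let $C=\{v_1,\ldots,v_{n+1}\}$ be a circuit of dimension $n$, with unique relation $y_1\ge\cdots\ge y_{n+1}>0$ and weights $\lambda_1\ge\cdots\ge\lambda_{n+1}$. For $0\le j\le n$ put
\[
\pi_j:=\eps\,y_1\cdots y_j,\qquad\rho_j:=y_{j+1}+\cdots+y_{n+1}.
\]
For $1\le j\le n$ the point $p_j:=\rho_j^{-1}\sum_{i>j}y_iv_i=-\rho_j^{-1}\sum_{i\le j}y_iv_i$ lies in $\conv C$ and in $L_j:=\lin\{v_1,\ldots,v_j\}$. The vectors $v_1-p_j,\ldots,v_j-p_j$ have determinant $1+(y_1+\cdots+y_j)/\rho_j=\eps/\rho_j$ in the basis $v_1,\ldots,v_j$. So the parallelepiped
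\[
Z_j:=\sum_{i\le j}y_i\seg(v_i-p_j)
\]
has volume $\pi_j/\rho_j$ with respect to $\langle v_1,\ldots,v_j\rangle$, and Lemma~\ref{lem:zon} gives
\begin{equation}\label{eq:ps}
[N\cap L_j:\langle v_1,\ldots,v_j\rangle]\cdot\pi_j\le\rho_j .
\end{equation}
As $\langle v_1,\ldots,v_n\rangle$ has index $\lambda_{n+1}$ in $\langle C\rangle$, the volume of $Z_n$ also gives
\begin{equation}\label{eq:phi}
\Phi(C)\le\frac{\rho_n}{\lambda_{n+1}\pi_n}=\frac1{\lambda_n\pi_{n-1}}.
\end{equation}

We use the following form of majorisation. If $y_1\ge\cdots\ge y_j>0$, and $y_1^*,\ldots,y_j^*$ are positive, then
\begin{equation}\label{eq:major}
y_i+\cdots+y_j\ge y_i^*+\cdots+y_j^*\ \text{ for all }i\le j\quad\Longrightarrow\quad y_1\cdots y_j\ge y_1^*\cdots y_j^*,
\end{equation}
with equality of the products only if $y_i=y_i^*$ for all $i\le j$. Indeed $\sum\log(y_i/y_i^*)\ge\sum(y_i-y_i^*)/y_i$, and the right-hand side is non-negative by Abel summation.

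\begin{lemma}\label{lem:tail}
For $0\le j\le n$ we have $\rho_j\ge1/u_{j+1}$, with equality only if $y_i=1/s_i$ for all $i\le j$. In particular $1/y_j\le(n+2-j)u_j$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
We use induction on $j$, starting from $\rho_0=1/u_1$. Suppose that $\rho_j\le1/u_{j+1}$. For $i\le j$ we then have $y_i+\cdots+y_j=\rho_{i-1}-\rho_j\ge1/s_i+\cdots+1/s_j$. By~\eqref{eq:major} and~\eqref{eq:ps}, $\pi_j\ge1/u_{j+1}\ge\rho_j\ge\pi_j$. Hence equality holds throughout and $y_i=1/s_i$ for $i\le j$. The last claim follows from $(n+2-j)y_j\ge\rho_{j-1}$.
\end{proof}

For $\kappa\in\{1,2\}$ and $1\le l\le d-1$ put
\[
c_l:=\frac1{(d-l+\kappa)u_l},\qquad b_\kappa(l):=\frac{u_l}{c_l^{d-l}}=(d-l+\kappa)^{d-l}u_l^{d-l+1}.
\]
The $c_l$ decrease with $l$.

\begin{lemma}\label{lem:product}
Let $C$ be a circuit of dimension $d-1$ or $d$, put $c:=y_{d-1}$, and suppose that $\rho_{d-1}\le\kappa c$. Then $c\ge c_{d-1}$, and:
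\begin{enumerate}
\item\label{product:g}
if $c_{l+1}\le c\le c_l$ then $\pi_{d-1}\ge g_l(c):=u_l^{-1}c^{d-1-l}\bigl(u_l^{-1}-(d-1-l+\kappa)c\bigr)$;
\item\label{product:b}
if $c\ge c_l$ then $1/\pi_{d-1}\le\max\{b_\kappa(1),\ldots,b_\kappa(l)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is $(1+\kappa)c\ge\rho_{d-2}\ge1/u_{d-1}$. For~\eqref{product:g}, compare $(y_1,\ldots,y_{d-1})$ with the positive vector
\[
y^*=\left(\frac1{s_1},\ldots,\frac1{s_{l-1}},\ \frac1{u_l}-(d-1-l+\kappa)c,\ c,\ldots,c\right).
\]
For $i\le l$ we have $y^*_i+\cdots+y^*_{d-1}=1/u_i-\kappa c\le\rho_{i-1}-\rho_{d-1}$, and for $i>l$ we have $y_i^*\le y_i$. So~\eqref{eq:major} applies. For~\eqref{product:b}, note that each $g_i$ is log-concave on $[c_{i+1},c_i]$, with values $1/b_\kappa(i+1)$ and $1/b_\kappa(i)$ at the endpoints. If $c\ge c_1$ then $\pi_{d-1}\ge\eps c_1^{d-1}=1/b_\kappa(1)$.
\end{proof}

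Writing $r=d-l\ge2$, we have
\[
\frac{b_\kappa(l)}{b_\kappa(l+1)}=\frac{(r+\kappa)^r}{(r+\kappa-1)^{r-1}}\cdot\frac{u_l}{(u_l+1)^r}.
\]
For $\kappa=2$ this is at most $125/128$ if $r=3$, and at most $3(r+1)/2^r<1$ if $r\ge4$. For $\kappa=1$ and $q\ge2$ it is at most $1$ if $r=2$, and at most $6r/3^r<1$ if $r\ge3$. In particular
\begin{equation}\label{eq:b2}
b_2(l)\le b_2(d-2)=16u_{d-2}^3\qquad\text{for }l\le d-2 .
\end{equation}
Since $b_\kappa(d-1)=(1+\kappa)u_{d-1}^2$ and $b_1(l)<b_2(l)$, we obtain:

\begin{corollary}\label{cor:product}
A circuit of dimension $d$ satisfies $1/\pi_{d-1}\le B_d$. A circuit of dimension $d-1$ or $d$ with $\rho_{d-1}\le y_{d-1}$ satisfies $1/\pi_{d-1}<B_d$, and also $1/\pi_{d-1}\le2u_{d-1}^2$ if $q\ge2$.
\end{corollary}

\subsection{Arbitrary polytopes}
We first compare the bounds in consecutive dimensions.

\begin{lemma}\label{lem:numbers}
For $j\ge3$ we have $j\,u_{j-2}B_{j-1}\le B_j$, with strict inequality unless $(j,q)=(4,1)$. If $q\ge2$ then $j\,u_{j-2}B_{j-1}\le2u_{j-1}^2$.
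\end{lemma}

\begin{proof}
Put $a=u_{j-2}$ and, if $j\ge4$, $b=u_{j-3}$. We must bound $3ja^3$ and, if $j\ge4$, $16jab^3$.

If $j\le5$ then $3ja^3<16a^3$. If $j\ge6$ then $a\ge j$, so $3ja^3<3u_{j-1}^2$. For $q\ge2$ we need $3j\le2(a+1)^2/a$. This holds because $a\ge2$ if $j=3$, and $a\ge3j/2$ if $j\ge4$.

For $j=4$ the inequality $16jab^3\le16a^3$ reads $4b\le(b+1)^2$, which is strict unless $q=1$. For the other claims we use
\[
\frac{16jab^3}{u_{j-1}^2}=\frac{16j}{(b+1)(b+1+1/b)^2}.
\]
The denominator exceeds $36$ when $b\ge2$. So the quotient is less than $2$ if $j=4$ and $q\ge2$, and less than $3$ if $j=5$. If $j\ge6$, or $j=5$ and $q\ge2$, then $b\ge j$ and the quotient is less than $1$.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $V$ be balanced of dimension $d\ge2$. Then $\Phi(V)\le B_d$. If $V$ is minimal and not a circuit, then $\Phi(V)<B_d$, and moreover $\Phi(V)\le2u_{d-1}^2$ if $q\ge2$.
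\end{proposition}

\begin{proof}
We use induction on $d$. We may assume that $V$ is minimal. Circuits are covered by~\eqref{eq:phi} and Corollary~\ref{cor:product}, so suppose that $V$ is not a circuit.

Let $C_1\subset V$ be a circuit of largest dimension. This dimension is less than $d$. Among the proper subspaces which contain $C_1$ and are spanned by a balanced subset of $V$, choose a maximal one $L$. Let $r$ be its codimension, and let $V_1\subset V$ be a minimal balanced set spanning it. Choose an inclusion-minimal set $E\subseteq V\setminus L$ whose images modulo $L$ satisfy a non-trivial linear dependence with non-negative coefficients. Since $V_1$ positively spans $L$, the set $V_1\cup E$ is balanced. By the choice of $L$ it has dimension $d$. Hence $|E|=r+1$, $V=V_1\cup E$ and $C_1\subseteq V_1$. Some circuit $C\subset V$ meets $E$, and it contains $E$ by the minimality of $E$. Its dimension $n$ satisfies
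\[
r\le n\le\dim C_1\le d-r.
\]

\emph{Case 1: $n\le d-2$.} Let $y$ be the relation of $C$, and let $p\in\conv V_1$. Then $K(V,p)\cap L$ contains $K(V_1,p)$, and $K(V,p)/L$ contains $\sum_{v\in E}y_v\seg\bar v$, where $\bar v$ is the image of $v$. The $r+1$ vectors $y_v\bar v$ sum to zero, so any $r$ of them have the same determinant up to sign. With respect to the image of $\langle V\rangle$, the volume of their zonotope is therefore at least $r+1$ times the product of the $r$ largest $y_v$ with $v\in E$. By fact~\eqref{fact:RS},
\begin{equation}\label{eq:cone}
\Phi(V)\le\binom dr\frac{\Phi(V_1)}{(r+1)\,y_{n-r+1}\cdots y_n}.
\end{equation}
Since $d-r\ge2$, the induction hypothesis applies to $V_1$. Lemmas~\ref{lem:tail} and~\ref{lem:numbers} now give
\[
\Phi(V)\le\frac{d!}{(d-r)!}\,u_{n-r+1}\cdots u_n\,\Phi(V_1)\le B_{d-r}\prod_{j=d-r+1}^dj\,u_{j-2}\le d\,u_{d-2}B_{d-1}.
\]
By Lemma~\ref{lem:numbers} it remains only to exclude $\Phi(V)=128$ for $(d,q)=(4,1)$.

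In that event the last display forces $r=1$, $n=2$ and $\Phi(V_1)=16$. By induction $V_1$ is a circuit. Its relation $y'$ satisfies $\frac14\le y_1'\le\frac12$, and $y_1'(1-y_1')/3\le y_1'y_2'\le\frac1{16}$ by~\eqref{eq:phi}. So all $y_i'$ equal $\frac14$. The plane $\lin C$ contains exactly one element of $V_1$. The proof of~\eqref{eq:cone} therefore applies with the roles of $C$ and $V_1$ exchanged, and gives $\Phi(V)\le\binom42\cdot3\cdot\frac{16}3=96$.

\emph{Case 2: $n=d-1$.} This includes the case $d=2$. Now $r=1$ and $V_1=C_1$, so
\[
C_1=A\cup\{a,a'\},\qquad C=A\cup\{b,b'\},\qquad V=C_1\cup C,
\]
with $|A|=d-2$. Let $\alpha$ and $\beta$ be the relations of $C_1$ and $C$, extended by zero. The situation is symmetric in the two circuits, so we may assume that $\prod_A\alpha_v\ge\prod_A\beta_v$. We may also assume that $\alpha_a\ge\alpha_{a'}$. Let $D$ be the index of $\langle A,a,b\rangle$ in $\langle V\rangle$. For $w\in C$ the index of $\langle C\setminus\{w\},a\rangle$ is $D\beta_w/\beta_{b'}$, so $D\ge\beta_{b'}/\min_C\beta_w$.

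Take $p=a'$ and $y=(1-\tau)\alpha+\tau\beta$ with $0\le\tau\le1$. The zonotope $Z(y,p)$ contains the translates of the parallelepiped $\sum_{v\in A\cup\{a\}}y_v\seg(v-p)$ by the two vectors
\[
\pm\frac\tau2\bigl(\beta_b(b-p)-\beta_{b'}(b'-p)\bigr)\equiv\pm\tau\beta_b\,b\pmod{\lin C_1}.
\]
With respect to $\langle A,a\rangle$ this parallelepiped has volume
\[
\frac\eps{\alpha_{a'}}(1-\tau)\alpha_a\prod_{v\in A}y_v\ \ge\ (1-\tau)\,\eps\prod_{v\in A}\beta_v,
\]
because $y_v\ge\alpha_v^{1-\tau}\beta_v^\tau$. Integrating over the slices parallel to $\lin C_1$ gives
\[
\vol_{\langle V\rangle}K(V,p)\ \ge\ 2D\beta_b\int_0^1(1-\tau)\,d\tau\cdot\eps\prod_{v\in A}\beta_v\ \ge\ \frac{\eps\prod_C\beta_v}{\min_C\beta_v}.
\]
The right-hand side is the number $\pi_{d-1}$ of the circuit $C$. This circuit has $\rho_{d-1}=y_d\le y_{d-1}$ in the notation of~\S\ref{subsec:circuits}, so Corollary~\ref{cor:product} finishes the proof.
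\end{proof}

\begin{proof}[Proof of Theorem~\ref{real} and Theorem~\ref{main}\eqref{main:can}]
Choose a minimal balanced set $V$ of dimension $d$ among the vertices of $P$. Then $\mult P\le[N:\langle V\rangle]\le\Phi(V)\le B_d$. For $q=1$ the number $B_d$ is the bound stated in Theorem~\ref{main}\eqref{main:can}.

Suppose that $q=1$ and $\mult P=B_d$. By Proposition~\ref{prop:minimal}, $S=\conv V$ is a simplex, and it has multiplicity $B_d$. By~\cite[Proposition~2.8 and Theorem~2.9]{AKLN} there is exactly one $1$-lc simplex of this multiplicity. It has the form $\conv\{0,a_1e_1,\ldots,a_de_d\}-(1,\ldots,1)$, where $1/a_1+\cdots+1/a_{d-1}+2/a_d=1$. Each of its facets contains one of the lattice points $-e_1,\ldots,-e_d,e_d$ in its relative interior. Any larger polytope has one of these points in its interior, so $P=S$.
\end{proof}

\section{Proof of Theorem~\ref{main} for \texorpdfstring{$q\ge2$}{q>1}}\label{sec:integer}
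From now on $q\ge2$ is an integer. We write $u=u_{d-1}$, $m_0=3u^2-3u+1$ and $k=d-2$. Note that $q$ divides $u$, and divides $u/s_i$ for $i\le k$. So far we have not used that the vertices are primitive. It is this condition which lowers the bound from $B_d$ to $m_0$.

\subsection{Lattices in the plane}
Let $H:=\{z\in\R^3\mid z_1+z_2+z_3=0\}$ and $A_2:=H\cap\Z^3$, a lattice of covolume $\sqrt3$. Put $t(z):=-\min_jz_j$. The triangle $\{t\le1\}\subset H$ has vertices $\delta_j:=3e_j-(1,1,1)$. Call a lattice $\Gamma\subset H$ \emph{admissible} if $t(z)\ge1$ for all non-zero $z\in\Gamma$.

Up to sign and a permutation of the coordinates, each $z\in H$ equals $(a,c,-a-c)$ with $a\ge c\ge0$. We call $(a,c)$ the \emph{type} of $z$. Then $\{t(z),t(-z)\}=\{a,a+c\}$, and $Q(z):=|z|^2/2=a^2+ac+c^2$.

Let $\Gamma$ be admissible and contain $\ell A_2$ with index $n$, where $\ell$ is a positive integer. Then $\Lambda:=(n/\ell)\Gamma$ is a sublattice of index $n$ in $A_2$, and the type of each of its non-zero vectors satisfies $\ell a\ge n$. By fact~\eqref{fact:2}, a shortest one satisfies
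\begin{equation}\label{eq:plane}
a^2+ac+c^2\le n\le\ell a .
\end{equation}
If $a\ge\ell$ this forces $(a,c)=(\ell,0)$ and $n=\ell^2$, and then $\Gamma=A_2$ by the equality case of~\eqref{fact:2}. In particular,
\begin{equation}\label{eq:gap}
n>\ell(\ell-1)\quad\Longrightarrow\quad\Gamma=A_2 .
\end{equation}

Put
\[
\Gamma':=\langle u\delta_1,u\delta_2,u\delta_3\rangle,\qquad\zeta:=\frac u{m_0}(3u-2,\,1,\,1-3u),\qquad\zeta':=\frac u{m_0}(1-3u,\,3u-2,\,1).
\]
The lattice $\Gamma_u:=\langle\zeta,\zeta'\rangle$ is hexagonal and invariant under cyclic shifts of the coordinates.

\begin{lemma}\label{lem:plane}
\begin{enumerate}
\item\label{plane:ex}
The lattice $\Gamma_u$ is admissible and contains $\Gamma'$ with index $m_0$. The quotient is generated by $3\zeta$, and the $u\delta_j$ are primitive in $\Gamma_u$.
\item\label{plane:cl}
Let $\Gamma$ be admissible and contain $\Gamma'$ with index $m\ge m_0$. Then $\Gamma$ is generated by vectors $z$ with $t(z)+t(-z)<3$. Moreover, either $\Gamma$ contains some $\delta_j$, or $\Gamma=\Gamma_u$ after permuting the coordinates.
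\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{plane:ex} We have $u\delta_1=(u-1)\zeta-u\zeta'$. By cyclic symmetry all $u\delta_j$ are primitive vectors of $\Gamma_u$. Both lattices are hexagonal, with $Q(\zeta)=3u^2/m_0$ and $Q(u\delta_1)=3u^2$, so the index is $m_0$. As $m_0$ is coprime to $3u$, the same identity shows that $3\zeta$ generates the quotient. The six shortest vectors of $\Gamma_u$ have $a=u(3u-2)/m_0\ge1$. All other non-zero vectors have $3a^2\ge Q\ge3Q(\zeta)>3$. Hence $\Gamma_u$ is admissible.

\eqref{plane:cl} We take $\ell=3u$ and $n=3m$. Then $\Lambda=(m/u)\Gamma\subseteq\langle\delta_1,\delta_2,\delta_3\rangle$. So the type of a non-zero vector of $\Lambda$ satisfies $a\equiv c\pmod3$ and $a\ge m/u>3u-3$. The type $(3u-2,1)$ has $Q=3m_0$. All other such types have $Q\ge9u^2$, as one sees from $(3u-2,4)$, $(3u-1,2)$ and $(3u,0)$.

Let $z_1,z_2$ be a basis of $\Lambda$ as in~\eqref{fact:2}. If $z_1$ has $a\ge3u$ then $\Gamma=A_2$, and the claims hold. Otherwise~\eqref{eq:plane} gives $Q(z_1)<9u^2$. So $z_1$ has type $(3u-2,1)$, and $n\le3u(3u-2)$. Since $(3u-2)^2<3m_0$, we get $Q(z_2)\le n^2/Q(z_1)<9u^2$, and $z_2$ has the same type. The corresponding generators of $\Gamma$ have $t(z)+t(-z)=u(6u-3)/m<3$.

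After a change of sign, $z_2$ is obtained from $z_1$ by permuting the coordinates. If the permutation is a $3$-cycle, then $n=3m_0$ and $\Gamma$ is $\Gamma_u$ up to a permutation. If it is a transposition, then $n$ is the absolute value of the fixed coordinate times the difference of the other two. Thus $n$ is $6u-3$, $(3u-1)(3u-3)$ or $3u(3u-2)$. Only the last is at least $3m_0$. In that case $z_1+z_2=\pm(3u-2)\delta_j$ for some $j$, and $\Lambda=(3u-2)\Gamma$, so $\delta_j\in\Gamma$.
\end{proof}

\subsection{The extremal simplex}
Let $\one=(1,\ldots,1)\in\R^k$, and let $S_0\subset\R^k\oplus H$ be the simplex with vertices
\[
v_i=(s_ie_i-q\one,\,0)\quad(1\le i\le k),\qquad w_j=(-q\one,\,u\delta_j)\quad(1\le j\le3).
\]
The barycentric coordinates of a point $(x,z)$ with respect to $\eps S_0$ are
\begin{equation}\label{eq:bary}
F_i=\frac q{s_i}(1+x_i),\qquad G_j=\frac q{3u}\left(1+z_j-\sum_{i=1}^k\frac u{s_i}x_i\right).
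\end{equation}
In particular the relation of $S_0$ is
\begin{equation}\label{eq:standard}
\left(\frac1{s_1},\ldots,\frac1{s_k},\frac1{3u},\frac1{3u},\frac1{3u}\right).
\end{equation}
The $v_i$ form a basis of $\Z^k$, since their determinant is $s_1\cdots s_k(1-q\sum1/s_i)=1$. So the vertices of $S_0$ generate $\Z^k\oplus\Gamma'$.

\begin{proposition}\label{prop:extremal}
\begin{enumerate}
\item\label{ext:ex}
With respect to $\Z^k\oplus\Gamma_u$, the simplex $S_0$ is Fano and $\eps$-lc of multiplicity $m_0$. It defines the variety in Theorem~\ref{main}\eqref{main:gen}.
\item\label{ext:un}
Every $\eps$-lc Fano simplex with relation~\eqref{eq:standard} and multiplicity at least $m_0$ is isomorphic to this one.
\item\label{ext:max}
If $u\ge3$ and $w\in\Z^k\oplus\Gamma'$ lies outside $S_0$, then $\conv(S_0\cup\{w\})$ is not $\eps$-lc with respect to $\Z^k\oplus\Gamma_u$.
\end{enumerate}
\end{proposition}

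\begin{proof}
\eqref{ext:ex} By~\eqref{eq:bary}, an interior lattice point $(x,z)$ of $\eps S_0$ satisfies $x_i\ge0$ and $t(z)+\sum ux_i/s_i<1$. Hence it is zero. Primitivity and the multiplicity follow from Lemma~\ref{lem:plane}\eqref{plane:ex}. The action of the group is read off from its generator
\[
(0,3\zeta)=\frac1{m_0}\bigl((3u-2)w_1+w_2+(1-3u)w_3\bigr).
\]

\eqref{ext:un} Identify the simplex with $S_0$ by a linear map, so that $N\supseteq\Z^k\oplus\Gamma'$. Since $\pi_k=\rho_k$, inequality~\eqref{eq:ps} gives $N\cap\R^k=\Z^k$. The projection $\Gamma$ of $N$ to $H$ therefore contains $\Gamma'$ with index equal to the multiplicity.

A non-zero $z\in\Gamma$ has a lift $(x,z)\in N$ with $x\in(-1,0]^k$. This point is not interior to $\eps S_0$, so $t(z)\ge1-\sum ux_i/s_i\ge1$. Thus $\Gamma$ is admissible. The corresponding lift of $-z$ has $i$-th coordinate $-1-x_i$ whenever $x_i\ne0$. Adding the two inequalities gives
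\[
t(z)+t(-z)\ge2+\sum_{x_i\ne0}\frac u{s_i}.
\]
So $x=0$ whenever $t(z)+t(-z)<3$, and Lemma~\ref{lem:plane}\eqref{plane:cl} yields $N=\Z^k\oplus\Gamma$. If $\delta_j\in\Gamma$ then $w_j\in qN$ is not primitive. Hence $\Gamma=\Gamma_u$ after permuting the $w_j$.

\eqref{ext:max} Suppose that $P=\conv(S_0\cup\{w\})$ is $\eps$-lc, and put $h=3u/q$. The lattice point $(-e_i,0)$ lies in the relative interior of the facet $F_i=0$ of $\eps S_0$, so $F_i(\eps w)\ge0$ for all $i$. Therefore $\gamma:=-\min_jG_j(\eps w)$ is positive. As $q$ divides $u$ and each $u/s_i$, we have $hG_j(\eps w)\in\Z$. Hence $1/\gamma\le h\le3u/2$. All barycentric coordinates of $\eps w$ are at most $1+3\gamma$. By cyclic symmetry we may assume that $G_1(\eps w)=-\gamma$.

The lattice point $\xi=(0,-\zeta)$ has $G_1(\xi)=-\theta$, where $\theta=(u-1)/(hm_0)$. Its other barycentric coordinates are at least $G_2(\xi)=(3u-1)\theta$. Since $u\ge3$,
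\[
\frac\theta\gamma(1+3\gamma)\le\left(\frac{3u}2+3\right)\theta<(3u-1)\theta .
\]
So for $\tau$ slightly larger than $\theta/\gamma$, each barycentric coordinate of $\xi$ exceeds $\tau$ times that of $\eps w$. Then $\tau<1$ and $\xi=\tau\eps w+(1-\tau)\xi'$ with $\xi'\in\inte(\eps S_0)$. Thus $\xi\in\inte(\eps P)$, a contradiction.
\end{proof}

\subsection{The possible weights}

\begin{proposition}\label{prop:weights}
Let $S$ be a $d$-dimensional $\eps$-lc lattice simplex whose multiplicity $m$ satisfies $m\ge m_0$ and $m>2u^2$. Then either $S$ has relation~\eqref{eq:standard}, or $d=3$ and $S$ has weights $(\lambda,1,1,1)$ with
\[
(q,\lambda)\in\{(2,1),\,(2,2),\,(2,3),\,(3,1)\}.
\]
\end{proposition}

\begin{proof}
We use the notation of~\S\ref{subsec:circuits}. We have $B_d\le4u^2$, because $4u_{d-2}\le(u_{d-2}+1)^2$. So~\eqref{eq:phi} and Corollary~\ref{cor:product} give $\lambda_d=\lambda_{d+1}=1$. If $\lambda_{d-1}\ge2$ then $\rho_{d-1}\le y_{d-1}$, and the same results give $m\le2u^2$. So the last three weights equal $1$. This settles $d=2$, and we assume $d\ge3$. The last three entries of the relation equal $c=1/(qh)$, where $h$ is the sum of the weights, and $\rho_k=3c$.

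Suppose first that $\pi_k>\rho_k/2$. By~\eqref{eq:ps}, $N\cap L_k=\langle v_1,\ldots,v_k\rangle$. Write $Z(y,p_k)=Z_k+Z'$, where $Z'=c\sum_{i>k}\seg(v_i-p_k)$ is a hexagon in a plane $W$ complementary to $L_k$. Let $\Gamma$ be the projection of $N$ to $W$ along $L_k$. The three vectors $v_i-p_k$ with $i>k$ sum to zero and generate a sublattice of index $m$ in $\Gamma$, so $\vol_\Gamma Z'=3c^2m$.

By Lemma~\ref{lem:zon}, $\relint Z_k$ injects into the torus $L_k/(N\cap L_k)$. Its image has volume $\pi_k/\rho_k>1/2$, and so meets each of its own translates. Hence $\relint(2Z_k)$ maps onto the torus. Every point of $\Gamma\cap\relint(2Z')$ therefore lifts to a point of $N\cap\inte(2Z(y,p_k))$, and must be zero. By Minkowski's theorem $3c^2m\le1$, that is, $3m\le(qh)^2$. Since $3m_0>(3u-2)^2$, we get $qh>3u-2$. On the other hand $qh\le3u$ by Lemma~\ref{lem:tail}, and both sides are multiples of $q\ge2$. So $qh=3u$ and $\rho_k=1/u$. By Lemma~\ref{lem:tail} the relation is~\eqref{eq:standard}.

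Now suppose that $\pi_k\le\rho_k/2$, so that $\pi_{d-1}\le3c^2/2$. Put $a=u_{d-2}$ and apply Lemma~\ref{lem:product} with $\kappa=2$. If $c\ge c_{d-2}$ then $m\le16a^3$ by~\eqref{eq:phi} and~\eqref{eq:b2}. Otherwise
\[
\frac{3c^2}2\ge\pi_{d-1}\ge g_{d-2}(c)=\frac ca\left(\frac1a-3c\right),
\]
whence $c\ge c^*:=2/(3a(a+2))$. The function $g_{d-2}$ is concave on $[c^*,c_{d-2}]$. In both cases we conclude that
\[
m\le\max\left\{16a^3,\ \tfrac32a^2(a+2)^2\right\}.
\]
For $a\ge4$ both terms are smaller than $m_0=3a^4+6a^3-3a+1$. So $a\le3$, which means that $d=3$ and $q\in\{2,3\}$. The weights are $(\lambda,1,1,1)$, and $\pi_1\le\rho_1/2$ says that $\lambda\le3q/2$. By~\eqref{eq:phi},
\begin{equation}\label{eq:tetra}
m\le q^3(\lambda+3)^2/\lambda .
\end{equation}
For $q=3$ and $\lambda\in\{2,3,4\}$ this is less than $m_0=397$.
\end{proof}

\subsection{The remaining tetrahedra}
For $(q,\lambda)=(2,3)$, inequality~\eqref{eq:tetra} reads $m\le96$. The other three cases use primitivity. Given a tetrahedron $S$ with weights $(\lambda,1,1,1)$, we identify $N_\R$ with $\{x\in\R^4\mid x_0+\cdots+x_3=0\}$ so that the vertices are
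\[
v_i=q\bigl((\lambda+3)e_i-(\lambda,1,1,1)\bigr),\qquad0\le i\le3 .
\]
Then $\eps S$ is given by $x_0\ge-\lambda$ and $x_1,x_2,x_3\ge-1$. We identify $\{x_0=0\}$ with $H$. The lattice $N_0:=N\cap H$ is admissible. Let $N':=\langle v_0,\ldots,v_3\rangle$. If $\lambda\in\{1,2\}$ and $\sum n_iv_i\in H$ with $n_i\in\Z$, then $3n_0=\lambda(n_1+n_2+n_3)$. So $\lambda\mid n_0$, and we can arrange that $n_0=0$. Hence $N'\cap H=q(\lambda+3)A_2$.

\begin{lemma}\label{lem:2111}
If $S$ is a $\frac12$-lc Fano simplex with weights $(2,1,1,1)$, then $\mult S\le96$.
\end{lemma}

\begin{proof}
Suppose that $m=\mult S\ge97$. We have $v_0=(6,-2,-2,-2)$ and $v_1=(-4,8,-2,-2)$. Write points as $x=\frac\eta3v_0+z$, with $\eta=x_0/2$ and $z\in H$. Let $\Gamma$ be the image of $N$ under $x\mapsto z$. As $v_0$ is primitive, $\eta$ induces a homomorphism $\bar\eta\colon\Gamma\to\R/3\Z$, and $\Gamma$ contains $\frac{10}3\langle\delta_1,\delta_2,\delta_3\rangle$ with index $m$. The squared covolume of $\Gamma$ is thus $10^4/(3m^2)<0.36$.

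Call $z\in\Gamma$ \emph{short} if $0<|z|^2<2$. For any lift $x$ of a short vector, the coordinates $x_1,x_2,x_3$ differ by less than $2$. So they are all greater than $-1$ or all less than $1$. Since neither $x$ nor $-x$ is interior to $\frac12S$, we get $|\eta|\ge1$. Hence $\bar\eta(z)$ has a representative in $[1,2]$. If three short vectors sum to zero, their representatives sum to $3$ or $6$, and so are integers.

Let $z_1$ be a shortest non-zero vector of $\Gamma$, and $\nu=|z_1|^2$. By~\eqref{fact:2}, $\nu<1$. If $\nu<2/9$ then $z_1$, $-2z_1$ and $3z_1$ are short. The triple $z_1,z_1,-2z_1$ then shows that $\bar\eta(3z_1)=0$, which is impossible. So $2/9\le\nu<1$. A lattice line adjacent to $\R z_1$ contains points $z_2$ and $z_1+z_2$ of squared length less than $\nu+0.36/\nu<2$. The triple $z_1,z_2,-z_1-z_2$ shows that $\bar\eta$ is integral on a basis of $\Gamma$.

Thus $x_0(N)=2\Z=x_0(N')$, and $N_0$ contains $10A_2$ with index $m>90$. By~\eqref{eq:gap}, $N_0=A_2$. But then $\frac12v_1=(0,10,-5,-5)-v_0-v_1\in N$, contradicting primitivity.
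\end{proof}

\begin{lemma}\label{lem:1111}
Let $S$ be a $1/q$-lc Fano simplex with weights $(1,1,1,1)$. Then $\mult S\le96$ if $q=2$, and $\mult S\le396$ if $q=3$.
\end{lemma}

\begin{proof}
Suppose that $m=\mult S$ is larger. By~\eqref{eq:tetra}, $m\le16q^3$. The coordinates $\mu_i=\mu(v_i)$ embed $M=\Hom(N,\Z)$ with index $m$ in $\{\mu\in\Z^4\mid\sum\mu_i=0\}$, a lattice of covolume $2$. Let $\mu\in M$ be a shortest non-zero vector. By~\eqref{fact:3}, $|\mu|^6\le8m^2$, and in particular $|\mu|^2<13q^2$.

After reordering the vertices and possibly replacing $\mu$ by $-\mu$, the differences $a=\mu_0-\mu_1$, $b=\mu_1-\mu_2$ and $c=\mu_2-\mu_3$ are non-negative, and $a\ge c$. Put $\sigma:=\mu_0+\mu_1=(a+2b+c)/2$ and $T:=\max\{a,\sigma\}$. Then
\[
|\mu|^2=\sigma^2+\tfrac12(a^2+c^2),\qquad\sigma\equiv a\pmod2,\qquad\sigma\ge b+c .
\]

We claim that $m\le4q^2T$. The parallelepiped $Z=Z(y,v_1)$ has edges $(v_i-v_1)/4q$ for $i\ne1$, and $\vol_NZ=m/16q^3$. As $\mu$ is primitive, the section $Z\cap\ker\mu$ has area $mf/4q^2$ with respect to $N\cap\ker\mu$. Here $f$ is the density at zero of $aU_1+bU_2+(b+c)U_3$, for independent $U_i$ uniform on $\seg$. Order the three coefficients as $r_1\ge r_2\ge r_3$; their sum is $2\sigma$. If $r_1\ge r_2+r_3$ then $f=1/r_1\ge1/T$. Otherwise
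\[
f=\frac1{r_1}\left(1-\frac{(\sigma-r_1)^2}{r_2r_3}\right)\ge\frac1\sigma\ge\frac1T,
\]
because $4\sigma(\sigma-r_1)=(r_2+r_3)^2-r_1^2\le4r_2r_3$. By Lemma~\ref{lem:zon} the area is at most $1$, and the claim follows.

For $q=3$ we get $T\ge12$, and for $q=2$ we get $T\ge7$. If $q=2$ and $T=7$, then $m\le112$ and so $|\mu|^2<47$. However, either $\sigma=7$, or $a=7$ and $\sigma\ge5$ by parity, and in both cases $|\mu|^2\ge49$. Hence $T\ge4q$ for both values of $q$. Since $|\mu|^2<13q^2$, this means that $a\ge4q$, and so $\sigma\ge2q$. As $(2q+1)^2+8q^2>13q^2$, we have $\sigma=2q$, $a=4q$ and $b=c=0$. Thus $\mu=(3q,-q,-q,-q)$, which is the linear form $x_0$.

Consequently $x_0(N)=\Z$, and $N_0$ contains $4qA_2$ with index $n=m/q$. By~\eqref{eq:gap}, $N_0=A_2$ unless $q=2$ and $49\le n\le56$. In that case~\eqref{eq:plane} shows that $\Lambda=(n/8)N_0$ has a shortest vector of type $(7,0)$, say $(x_1,x_2,x_3)=(7,0,-7)$. Then $x_2(\Lambda)=\frac n7\Z$, so $\frac78x_2$ is integral on $N_0$. Its restriction to $N_0$ extends to some $\mu'\in M$, which satisfies $\mu'_1=\mu'_3=\mu'_2-7$. Adding a multiple of $\mu=(6,-2,-2,-2)$ turns $\mu'$ into $(-1,-2,5,-2)$ or $(2,-3,4,-3)$. Both are shorter than $\mu$, a contradiction. So $N_0=A_2$ in all cases.

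Finally, take $x\in N$ with $x_0=1$. Suppose that $x_1,x_2,x_3$ are not all integers. Their representatives modulo $\Z$ in $(-1,0]$ sum to $-1$ or $-2$; in the second case add $1$ to one of them. This produces a point of $x+A_2$ in the interior of $\eps S$, which is impossible. Hence $N=N_\R\cap\Z^4$, and $v_0\in qN$ is not primitive.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main:exc} and~\eqref{main:gen}]
The stated values are attained by~\S\ref{subsec:examples} and Proposition~\ref{prop:extremal}\eqref{ext:ex}.

Let $P$ be the Fano polytope of $X$. Suppose that $\mult P\ge9$ if $(d,q)=(2,2)$, that $\mult P\ge97$ if $(d,q)=(3,2)$, and that $\mult P\ge m_0$ otherwise. In the last case $u\ge3$. So in every case $\mult P\ge m_0$ and $\mult P>2u^2$.

Choose a minimal balanced set $V$ of dimension $d$ among the vertices of $P$. By Proposition~\ref{prop:minimal}, $S=\conv V$ is a simplex. It is Fano and $\eps$-lc, and $\mult S\ge\mult P$. The four special cases of Proposition~\ref{prop:weights} are excluded by~\eqref{eq:tetra} and Lemmas~\ref{lem:2111} and~\ref{lem:1111}. So $S$ has relation~\eqref{eq:standard}. By Proposition~\ref{prop:extremal}\eqref{ext:un} we may take $N=\Z^k\oplus\Gamma_u$ and $S=S_0$, and $\mult S=m_0$.

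For $(d,q)=(2,2)$ and $(3,2)$ this is a contradiction, since $m_0$ is $7$ and $91$ respectively. In the other cases $\mult P=\mult S=m_0$, so every vertex of $P$ lies in $\langle V\rangle=\Z^k\oplus\Gamma'$. By Proposition~\ref{prop:extremal}\eqref{ext:max}, $P=S_0$.
\end{proof}

\end{document}
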